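# On the Complexity of A/B/n Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyond two Gaussian options, a fixed-budget strategy cannot in general have the best error exponent on every instance. One must ask instead which functions of the instance a single strategy can attain. We answer this for every identification problem over one-parameter exponential families, up to the cost of one A/B test. The budget needed for a prescribed exponent lies between $V$ and $V+V_2$, where $V$ is the worst-case fixed-confidence complexity and $V_2$ is the same quantity for the hardest pair of answers. Both ends are sharp. For Gaussian arms with a common variance, we determine $V$ for every monotone, scale-invariant function of the gaps. The optimal allocations depend only on ranks, and a fixed budget attains at least $6/7$ of the resulting exponents. For $K$ Bernoulli arms, the unavoidable loss against the best static allocation is a factor of exactly $K$, so uniform sampling is minimax optimal. In any exponential family with means confined to a compact interval, this factor is $(1+o(1))\log K$.

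## 1. Introduction

An A/B/n test compares $K$ versions of a product by showing one version to each incoming user and recording a response. Past responses may guide the choice of the next version, and the number of users is usually fixed beforehand. How small can the probability of selecting the wrong version be made?

For two Gaussian options with known variances, Kaufmann, Cappé and Garivier (2014) gave a complete answer. One static allocation is optimal on every instance, and a fixed budget is asymptotically as efficient as sequential stopping. They asked whether a single strategy is also optimal for all pairs of Bernoulli options. There is no such strategy (Degenne, 2023), and the same failure occurs in every exponential family when $K\ge3$ (Goldberger, 2026). Performance on one instance must be traded against performance on others. This paper describes the possible trade-offs.

We consider $K\ge 2$ arms. Arm $k$ belongs to a regular one-parameter canonical exponential family, which may depend on $k$, and we identify each distribution with its mean. Let $X_k$ be the open interval of means, together with those endpoints that are atoms (identified with Dirac masses). Empirical means lie in $X_k$ almost surely. Put $X=\prod_k X_k$, and write $d_k(x,y)$ for the Kullback–Leibler divergence. As a function of $x$ it is the Cramér transform, so it is convex and continuous on $X_k$, with compact sublevel sets.

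A *model* $\mathcal M$ is any set of mean vectors in the interior of $X$. Each $\mu\in\mathcal M$ has a correct answer $a^*(\mu)$ in a finite set $\mathcal I$, with $|\mathcal I|\ge2$. In best arm identification, $a^*(\mu)$ is the arm with the largest mean, assumed unique. A strategy, possibly randomized, draws arms adaptively, stops after $\tau$ draws and recommends an answer $\hat a$. We write $N_k$ for the number of draws of arm $k$, and $p(\mu)=\mathbb P_\mu(\hat a\ne a^*(\mu))$.

A *target* is any function $R:\mathcal M\to[0,\infty)$. Throughout, $L=\log(1/\delta)$. A family of strategies indexed by $\delta$ *meets* $R$ if

$$\liminf_{\delta\to0}\ \frac1L\log\frac1{p(\mu)}\ \ge\ R(\mu)\qquad\text{for every }\mu\in\mathcal M .$$

The fixed-confidence and fixed-budget complexities of $R$ are

$$\kappa_C(R)=\inf\ \sup_{q\in X}\ \limsup_{\delta\to0}\frac{\mathbb E_q[\tau]}{L},\qquad\qquad \kappa_B(R)=\inf_{\tau\text{ deterministic}}\ \limsup_{\delta\to0}\frac{\tau}{L},$$

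where both infima run over families that meet $R$. As in the problem of Kiefer and Weiss (1957), $\kappa_C$ measures the expected duration in the worst case, ties included.

Thus $\kappa_B(R)$ is the infimum of the constants $\kappa$ for which a strategy with budget $t$ can have error $\exp(-tR(\mu)/\kappa+o(t))$ on all instances. Knowing $\kappa_B$ for all targets amounts to knowing which error exponents are attainable.

**Related works.** The instance-wise fixed-confidence complexity was determined by Garivier and Kaufmann (2016). For a fixed budget, Successive Rejects (Audibert et al., 2010) loses a factor of order $\log K$ relative to the sum $H_1$ of inverse squared gaps, and this order is necessary (Carpentier and Locatelli, 2016). Qin (2022) posed the fixed-budget complexity as an open problem.

For a general target, Komiyama et al. (2022) proved the lower bound $\kappa_B\ge V$ recalled below and left open whether it is attainable. They also expressed $\kappa_B$ as a limit of games with a growing number of batches, which they describe as computationally almost infeasible. Komiyama et al. (2026) proved $\kappa_B\le2V$. For Gaussian arms and the particular target $1/H_1$, Khair and Komiyama (2026) showed that a retuned Successive Rejects attains $11/12$ of the optimal rate, and a fraction $1-O(1/\log K)$ for large $K$. They left the non-Gaussian case open.

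Against the best static allocation, the worst-case loss was known to be at least $\log K-O(1)$ (Goldberger, 2026) and at most $K$ (Degenne, 2023). Uniform sampling cannot be improved uniformly for two Bernoulli arms (Wang et al., 2024), but it can for three or more Gaussian arms (Imbens et al., 2025).

**Contents of the paper.** We prove three results.

1. For every model and every target, $\kappa_C=V$, and a fixed budget costs at most one more two-way comparison. In best arm identification with the usual targets, this determines $\kappa_B$ up to a factor $1+O(1/\log K)$.
2. For Gaussian arms, an explicit family of exponents with $K-2$ parameters describes all monotone, scale-invariant guarantees. The description is exact for $\kappa_C$ and holds within a factor $7/6$ for $\kappa_B$.
3. For Bernoulli arms, the extra comparison is necessary. The bound of Komiyama et al. (2022) is therefore not always attainable. The same construction shows that the loss against the best static allocation is exactly $K$.

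These results occupy Sections 2, 3 and 4. Section 5 discusses their limits. Section 6 proves the general bounds, and the appendices contain the other proofs.

## 2. Bounding the Complexity

For $w\in[0,\infty)^K$, put $|w|=\sum_kw_k$ and

$$D_w(q,\mu)=\sum_{k=1}^Kw_k\,d_k(q_k,\mu_k).$$

Let $J\subset\mathcal I$. A *$J$-certificate at $q\in X$* is a pair $(a,w)$ with $a\in J$ such that

$$D_w(q,\mu)\ge R(\mu)\quad\text{for every }\mu\in\mathcal M\text{ with }a^*(\mu)\in J\setminus\{a\}. \tag{1}$$

Its *size* is $|w|$. Informally, observing the means $q$ on $w_kL$ draws of each arm $k$ rules out every answer in $J$ other than $a$. Define

$$V_J(R)=\sup_{q\in X}\ \inf\{|w| : (a,w)\text{ is a $J$-certificate at }q\},$$

$$V(R)=V_{\mathcal I}(R),\qquad V_2(R)=\max_{|J|=2}V_J(R).$$

These quantities are nondecreasing and positively homogeneous in $R$, and $V_2\le V$. For $R\equiv1$, $J=\mathcal I$ and $q\in\mathcal M$, the inner infimum is the characteristic time of Garivier and Kaufmann (2016).

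**Theorem 1.** *For every model and every target,*

$$\kappa_C(R)=V(R)\qquad\text{and}\qquad V(R)\ \le\ \kappa_B(R)\ \le\ V(R)+V_2(R).$$

The main point is the last inequality. The right allocation depends on empirical means that are known only after sampling. With a fixed budget one cannot ignore the event that these means change along the way, because it may be as likely as an error.

Algorithm 1 treats the data in blocks. In a first stage, the latest blocks vote for an answer through a certificate, and that answer earns credit. In a second stage, answers that hold credit are compared in pairs, and the loser of each comparison is debited. The total credit bounds the length of all comparisons together, however many answers received votes. Deciding how much of a block to use after seeing it is adapted from the delayed tracking of Komiyama et al. (2022). The pairwise cancellation is in the spirit of the majority algorithm of Boyer and Moore (1991).

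Fix $v>V(R)$ and $v_2>V_2(R)$. Round weights up to positive multiples of a small number. Every $q$ then has an $\mathcal I$-certificate of size at most $v$, and for each pair $J$ a $J$-certificate of size at most $v_2$, all taken from fixed finite lists. The set of $q$ at which a given entry satisfies (1) is closed. By *the* certificate at $q$ we mean the first valid entry, which is a measurable choice.

> **Algorithm 1 (Vote-and-Duel).** Parameters: a block size $m\ge2$ and a total credit $s>0$.
>
> For each arm, store the mean $q_k$ of its latest block and the unspent part $u_k$ of that block. For each answer, store a credit $c_a$.
>
> **Spend**$(w,h_{\max})$: set $h=\min\{h_{\max},\min_ku_k/w_k\}$ and replace $u$ by $u-hw$. For each arm with $u_k=0$, draw a new block of $m$ observations, replace $q_k$ by its mean and reset $u_k=m$. Return $h$.
>
> 1. Draw one block from each arm. Set all $u_k=m$ and all $c_a=0$.
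> 2. *Votes.* While $\sum_bc_b<s$, let $(a,w)$ be the $\mathcal I$-certificate at $q$, and add Spend$(w,\,s-\sum_bc_b)$ to $c_a$.
> 3. *Duels.* While two answers have positive credit, let $J$ be the first such pair. Let $(a,w)$ be the $J$-certificate at $q$ and $b$ the other element of $J$. Subtract Spend$(w,c_b)$ from $c_b$.
> 4. Recommend the answer whose credit is positive.

**Theorem 2.** *Algorithm 1 uses at most $(v+v_2)s+Km$ draws. For every $\mu\in\mathcal M$,*

$$p(\mu)\le(2m)^{K+(v+v_2)s/m}\exp\Bigl(-\bigl(1-\tfrac1m\bigr)\,s\,R(\mu)\Bigr).$$

We now specialize to best arm identification, assuming that the intervals $X_k$ have a common point. With $a=a^*(\mu)$, let

$$c^*(\mu)=\min_{b\ne a}\ \inf_{x\le y}\ \max\{d_a(x,\mu_a),\,d_b(y,\mu_b)\},$$

$$\Gamma(\mu)=\max_{|\omega|=1}\ \min_{b\ne a}\ \inf_{x\le y}\ \{\omega_ad_a(x,\mu_a)+\omega_bd_b(y,\mu_b)\}.$$

The first quantity is the two-armed exponent of Kaufmann et al. (2014). Within a single family, it is the Chernoff information between the two best arms. The second is the exponent of the best static allocation for $\mu$ (Glynn and Juneja, 2004), and $\Gamma\le c^*$. We call $\kappa_B(\Gamma)$ the *price of adaptation*.

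**Corollary 3.** *In best arm identification, $V_2(R)\le2\sup_\mu R(\mu)/c^*(\mu)$. Consequently:*

*(i) $V(\Gamma)\le\kappa_B(\Gamma)\le V(\Gamma)+2$.*

*(ii) If $V(R)\le1$, then $\kappa_B\bigl(\min\{(1-\eta)R,\ \eta c^*/2\}\bigr)\le1$ for every $\eta\in(0,1)$.*

*Proof.* Given a pair of arms, put weight $\sup R/c^*$ on both and name the one with the larger $q_k$. This is a certificate, by the definition of $c^*$. Theorem 1 then gives (i). The target in (ii) has $V\le1-\eta$ and $V_2\le\eta$. ∎

Part (ii) says that the necessary condition $V(R)\le1$ is nearly sufficient on every instance where $R\ll c^*$. These are the instances whose difficulty does not come from the two best arms alone. Part (i) reduces the price of adaptation to a deterministic computation, which we carry out in Appendix A.

**Theorem 4.** *Let all arms belong to one exponential family. Let $I$ be a nondegenerate compact subinterval of its open interval of means, and let $\mathcal M$ consist of the vectors in $I^K$ with a unique best arm. Then $\kappa_B(\Gamma)=(1+o(1))\log K$ as $K\to\infty$.*

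## 3. The Gaussian Case

In this section the arms are Gaussian with unit variance, and $\mathcal M$ contains all mean vectors with a unique best arm. Let $0<\Delta_2\le\dots\le\Delta_K$ be the sorted gaps.

Call a target *regular* if it is a function of $(\Delta_2,\dots,\Delta_K)$ that is nondecreasing in each gap and homogeneous of degree two. A regular guarantee favours no label, location or scale, and it does not deteriorate when a suboptimal arm gets worse. Examples are $\Gamma$, $1/H_1$ and $1/H_2$, where $H_1=\sum_{k\ge2}\Delta_k^{-2}$ and $H_2=\max_{k\ge2}k\Delta_k^{-2}$.

A *profile* is a vector $\alpha$ with $\alpha_1=\alpha_2\ge\alpha_3\ge\dots\ge\alpha_K\ge0$. It defines the regular target

$$R_\alpha(\mu)=\frac12\min_{2\le k\le K}\Phi_k(\alpha),\qquad \Phi_k(\alpha)=\min_{u\ge0}\Bigl\{\alpha_ku^2+\sum_{j=1}^{k-1}\alpha_j(\Delta_{j+1}-u)_+^2\Bigr\}.$$

Here $\alpha_k$ is the effort given to the arm of empirical rank $k$. The term $\Phi_k/2$ bounds from below the cost of pushing the best arm down to that rank. Put

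$$S(R)=\inf\{|\alpha| : \alpha\text{ is a profile and }R\le R_\alpha\}.$$

### 3.1 Fixed-Confidence Setting

**Theorem 5.** *For every regular target, $\kappa_C(R)=V(R)=S(R)$. The infimum defining $S(R)$ is attained when it is finite.*

The definition of $V$ allows an arbitrary map from empirical means to allocations. Theorem 5, proved in Appendix B, shows that nothing is lost by using only the ranking.

### 3.2 Fixed-Budget Setting

**Theorem 6.** *For every $K$ and every regular target,*

$$S(R)\ \le\ \kappa_B(R)\ \le\ \min\Bigl\{\tfrac76\,S(R),\ \ S(R)+8\sup_\mu\frac{R(\mu)}{\Delta_2^2}\Bigr\}.$$

The proof is in Appendix C. The theorem describes all regular guarantees at once. Any regular error exponent guaranteed by any adaptive strategy lies below some $R_\alpha$ with $|\alpha|=1$. Conversely, for each such $\alpha$, any fraction of $R_\alpha$ below $\max\{6/7,\ 1/(1+2\alpha_1)\}$ is attainable.

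For $\Gamma$, $1/H_1$ and $1/H_2$, the additive term is at most 8. On the other hand $S(R)\ge\log K-O(1)$, by Appendix A and the inequalities $2\Gamma\le1/H_1\le1/H_2$. The two complexities therefore agree up to a factor $1+O(1/\log K)$.

As another example, take $R=\Delta_2^2/4$, which uniform sampling meets with budget $KL$. Each $\Phi_k$ is nondecreasing in the gaps, so it suffices to test $R\le R_\alpha$ on equal gaps. This gives the conditions $1/\alpha_k+1/(\alpha_1+\dots+\alpha_{k-1})\le2$. The map $x\mapsto2x^2/(2x-1)$ increases on $[1,\infty)$, so $S(R)=S_K$, where

$$S_2=2,\qquad S_k=\frac{2S_{k-1}^2}{2S_{k-1}-1},\qquad S_K=\frac K2+O(\log K).$$

Hence $S_K\le\kappa_B(R)\le S_K+2$. With many arms, adaptivity can match uniform sampling on all instances with about half its budget, and no smaller fraction suffices.

## 4. The Bernoulli Case

Here $\mathcal M$ contains all vectors in $(0,1)^K$ with a unique best arm. The lower bound of Theorem 1 is attained for two Gaussian arms with $R=\Delta_2^2/8$. Bernoulli arms show that the upper bound cannot be improved either.

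**Proposition 7.** *For every $K\ge2$ and $\eta>0$, there is a target with*

$$V(R)\le K-1+\eta,\qquad V_2(R)\le1+\eta,\qquad\kappa_B(R)\ge K-\eta .$$

This answers the attainability question of Komiyama et al. (2022) in the negative. For $K=2$, the ratio $\kappa_B/\kappa_C$ can be arbitrarily close to 2.

The construction uses rare events. After a long run of failures, a strategy may leave one arm almost unexplored and recommend it by default. If another arm succeeds just before being ruled out, the strategy must change its recommendation. It then needs enough budget to examine the arm it had neglected. The same construction, given in Appendix D, determines the price of adaptation.

**Theorem 8.** *For Bernoulli arms, $\kappa_B(\Gamma)=K$ for every $K\ge2$, and uniform sampling attains this value.*

For $K=2$, $\Gamma$ is the Chernoff information. Kaufmann et al. (2014) asked whether one strategy attains it on all instances. Theorem 8 shows that the largest fraction that can be guaranteed is exactly one half.

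## 5. Discussion

Kaufmann et al. (2014) found that, instance by instance, two Bernoulli arms are easier to separate with a fixed budget than with fixed confidence. Their fixed-budget strategy is tuned to the instance. Our comparison imposes the same error guarantee on all instances in both settings. A fixed budget is then never easier, and it is harder by at most $V_2$.

Theorems 4 and 8 differ because of the boundary of the parameter space. For Bernoulli means in $[\varepsilon,1-\varepsilon]$, the price of adaptation is asymptotic to $\log K$ for each fixed $\varepsilon$. Our proof of the value $K$ uses success probabilities of very different orders of magnitude. The minimax optimality of uniform sampling therefore does not mean that it is a good choice when the rates are comparable.

Theorem 1 does not give $\kappa_B$ exactly. For small $K$, the term $V_2$ can be comparable to $V$. In particular, we do not settle whether $\kappa_B(R)=S(R)$ for every regular Gaussian target. Our results concern error exponents, and the prefactor in Theorem 2 is large. Finally, a smallest certificate at a given $q$ is found by linear programs with possibly infinitely many constraints, but the supremum over $q$ may be hard to compute in a general model.

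## 6. Elements of Proof

The only deviation inequality we need is the following.

**Lemma 9.** *Suppose that at most $n$ blocks of fresh observations are drawn, the arm and size of each block being determined by the past. Let $Z$ be the sum, over blocks, of the block size times $d_k(\text{block mean},\mu_k)$. Then for all $\theta\in(0,1)$ and $z\in\mathbb R$,*

$$\mathbb P_\mu(Z\ge z)\le\Bigl(\frac2{1-\theta}\Bigr)^ne^{-\theta z}.$$

*Proof.* Let $Y$ be the contribution of one block. Chernoff's bound on each side of the mean gives $\mathbb P(Y\ge y\mid\text{past})\le2e^{-y}$. Hence $\mathbb E[e^{\theta Y}\mid\text{past}]\le1+2\theta/(1-\theta)\le2/(1-\theta)$. Iterate, with $Y=0$ for blocks that are not drawn, and apply Markov's inequality. ∎

### 6.1 Proof of Theorem 2

Call the value $h$ returned by Spend the *length* of the step. Voting steps have total length $s$. Duels have total length at most $s$, since each removes its length from the total credit. The amount spent is therefore at most $(v+v_2)s$. The number of draws equals the amount spent plus $\sum_ku_k$, and $\sum_k u_k\le Km$. This proves the bound on the number of draws.

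Each step exhausts a block, ends the voting stage or brings a credit to zero, so there are finitely many steps. A duel debits only one of two positive credits, so exactly one credit is positive at the end.

Suppose that the recommendation is wrong, and let $c$ be the credit of $a^*(\mu)$ after the votes. Votes for other answers have total length $s-c$. The final credit of $a^*(\mu)$ is zero, so the duels that debit it have total length $c$. In every step of either kind, (1) gives $D_w(q,\mu)\ge R(\mu)$, where $q$ is the vector stored at the start of the step. Therefore

$$sR(\mu)\le\sum_{\text{steps}}h\,D_w(q,\mu)=\sum_{\text{blocks}}(\text{amount spent from the block})\cdot d_k(\text{block mean},\mu_k)\le Z .$$

This inequality holds path by path, so it does not matter that $w$ was chosen after seeing $q$. There are at most $K+(v+v_2)s/m$ blocks, and Lemma 9 with $\theta=1-1/m$ concludes. ∎

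### 6.2 Proof of Theorem 1

**Lower bound.** Clearly $\kappa_C\le\kappa_B$. To prove $V\le\kappa_C$, we adapt the argument of Komiyama et al. (2022) to random stopping times. Consider a family that meets $R$, and fix $q\in X$ and $\kappa>\limsup\mathbb E_q[\tau]/L$. By Markov's inequality, $\mathbb P_q(\tau\le\kappa L)$ stays bounded away from zero as $\delta\to0$.

On this event, round each $N_k/L$ up to a multiple of $\eta>0$. Only finitely many vectors can result. So there are $c>0$, a pair $(a,w)$ with $|w|\le\kappa+K\eta$, and a sequence $\delta\to0$ along which

$$E=\{\hat a=a,\ N_k\le w_kL\text{ for all }k\}\qquad\text{satisfies}\qquad\mathbb P_q(E)\ge c.$$

Take $\mu\in\mathcal M$ with $a^*(\mu)\ne a$, and $\varepsilon>0$. Under $q$, the log-likelihood ratios of $q_k$ against $\mu_k$ for successive draws of arm $k$ are i.i.d. with mean $d_k(q_k,\mu_k)\ge0$. By the strong law, with probability tending to one, all their partial sums up to index $w_kL$ are at most $L(w_kd_k(q_k,\mu_k)+\varepsilon)$. A change of measure then gives, far enough along the sequence,

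$$p(\mu)\ge\mathbb P_\mu(E)\ge\frac c2\exp\bigl(-L(D_w(q,\mu)+K\varepsilon)\bigr).$$

Hence $R(\mu)\le D_w(q,\mu)$, and $(a,w)$ is an $\mathcal I$-certificate at $q$. Let $\eta\to0$ and take the supremum over $q$.

**Fixed-budget upper bound.** We may assume $V<\infty$. Apply Theorem 2 with $s=L$ and $m=\lceil\sqrt L\rceil+1$, and add unused draws to make the duration deterministic. The prefactor is $e^{o(L)}$ and the budget is $(v+v_2+o(1))L$. Let $v\downarrow V$ and $v_2\downarrow V_2$.

**Fixed-confidence upper bound.** We use a pilot sample, as in Kiefer and Sacks (1963). Draw each arm $\lceil\sqrt L\rceil$ times, and let $(a,w)$ be the $\mathcal I$-certificate at the resulting means $\hat q$. Draw $\lceil w_kL\rceil$ new observations from each arm $k$, with means $q'$. If $\|q'-\hat q\|_\infty\le L^{-1/5}$, accept $a$. Otherwise run the fixed-budget strategy on fresh observations.

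Under any $q$, Chebyshev's inequality shows that the second case has vanishing probability. It costs $O(L)$ draws, so $\mathbb E_q[\tau]\le(v+o(1))L$.

Now fix $\mu\in\mathcal M$ and $\eta>0$. For each of the finitely many possible $w$, the compact set $\{D_w(\cdot,\mu)\le R(\mu)-\eta\}$ is at positive distance from the closed set $\{D_w(\cdot,\mu)\ge R(\mu)\}$. If a wrong answer is accepted, then $\hat q$ lies in the latter set. For large $L$ this forces $D_w(q',\mu)>R(\mu)-\eta$. By Lemma 9, that event has probability at most $e^{-L(R(\mu)-\eta)+o(L)}$. The fallback strategy also meets $R$, so the whole family does. ∎

## 7. Conclusion

Fixed-budget identification is governed by the same information quantity as fixed-confidence identification, taken at the least favourable means. The two complexities differ by at most one pairwise comparison, and Bernoulli arms show that this comparison may have to be paid for in full.

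Three consequences follow for A/B/n testing. With many arms, any guarantee that passes the change-of-measure test is nearly attainable, unless its cost is dominated by a single pair. With Gaussian responses and no knowledge of the scale, little is lost by allocating effort according to ranks alone. With binary responses whose rates may differ by orders of magnitude, no adaptive design improves on the worst-case ratio of uniform sampling.

## Appendix A. Proof of Theorem 4

The ratio $d(x,y)/(x-y)^2$ extends to a positive continuous function on $I^2$. It therefore lies in $[1/c,c]$ for some $c\ge1$.

**Lower bound.** We use widely separated gaps, as in Goldberger (2026). Fix an interior point $x$ of $I$, at which the variance is $\sigma^2$. Put $q_1=x$ and $q_k=x-\varepsilon^{2(K-k)+2}$ for $k\ge2$. Since $\Gamma(q)>0=D_w(q,q)$, every certificate at $q$ names arm 1.

For $k\ge2$, let $h=\varepsilon^{2(K-k)+1}$, and obtain $\mu$ from $q$ by moving arm $k$ to $x+h$. As $\varepsilon\to0$, the arms $j<k$ have gaps $(1+o(1))h$, and the arms $j>k$ have gaps at least $h/\varepsilon$. Give weight $\varepsilon$ to each arm $j>k$. Divide the rest into $\sqrt{k-1}$ parts for arm $k$ and one part for each arm $j<k$. This allocation shows that

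$$\Gamma(\mu)\ge\frac{(1-o(1))\,h^2}{2\sigma^2(1+\sqrt{k-1})^2}.$$

Since $D_w(q,\mu)=(1+o(1))\,w_kh^2/(2\sigma^2)$, condition (1) bounds each $w_k$ from below, and

$$V(\Gamma)\ge\sum_{k=2}^K(1+\sqrt{k-1})^{-2}=\log K-O(1).$$

**Upper bound.** Suppose that arm $k$ is best under $\mu$ and that $n$ other arms have means at least $y\in I$. Every allocation gives one of these arms weight at most $1/n$. Raising that arm to $\mu_k$ shows that

$$\Gamma(\mu)\le d(\mu_k,y)/n. \tag{2}$$

Fix $\eta\in(0,1)$. Choose $\varepsilon>0$ so that the ratio $d(x,y)/(x-y)^2$ varies by a factor at most $1+\eta$ when $x$ and $y$ range over any subinterval of $I$ of length at most $2\varepsilon$.

Projecting $q$ onto $I^K$ can only decrease $D_w(q,\mu)$. We may therefore assume $q\in I^K$ and $q_1\ge\dots\ge q_K$. We claim that $(1,w)$ is a certificate, where

$$w_j=\frac{(1+\eta)^3}j+\frac CK+C\,\mathbf 1\{j\le k_0\}$$

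and $C,k_0$ are large constants that do not depend on $K$.

Let $\mu$ have best arm $k\ge2$. Put $x=q_k$ and $g=(\mu_k-x)_+$. Then $d(q_k,\mu_k)\ge d(x,x+g)$, and $d(q_j,\mu_j)\ge(x-\mu_j)_+^2/c$ for $j<k$.

*Case 1: $k\le k_0$.* By (2), $\Gamma(\mu)\le2c\,[g^2+(x-\mu_1)_+^2]$. This is at most $D_w(q,\mu)$ if $C\ge2c^2$.

*Case 2: $g>\varepsilon$.* By (2), $\Gamma(\mu)\le c|I|^2/(K-1)$, while $D_w(q,\mu)\ge C\varepsilon^2/(cK)$. It suffices that $C\ge2c^2|I|^2/\varepsilon^2$.

*Case 3: $k>k_0$ and $g\le\varepsilon$.* Let $r=\lceil\sqrt k\rceil$, and let $h$ be the $r$-th largest of the numbers $(x-\mu_j)_+$, $j<k$. At least $k-r$ of these arms have means at least $x-h$. Hence

$$\Gamma(\mu)\le\frac{d(x+g,x-h)}{k-r},\qquad D_w(q,\mu)\ge\frac{(1+\eta)^3d(x,x+g)}k+\frac{rh^2}{ck}.$$

If $h>\varepsilon$, the last term exceeds $c|I|^2/(k-r)\ge\Gamma(\mu)$ once $k_0$ is large. If $h\le\varepsilon$, the inequality $(g+h)^2\le(1+\eta)g^2+(1+1/\eta)h^2$ gives

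$$d(x+g,x-h)\le(1+\eta)^2d(x,x+g)+c(1+1/\eta)h^2.$$

It then suffices that $k/(k-r)\le1+\eta$ and $r\ge2c^2(1+1/\eta)$. Both hold for large $k_0$.

Thus $V(\Gamma)\le(1+\eta)^3(1+\log K)+C(1+k_0)$. Corollary 3(i) concludes, since $\eta$ is arbitrary. ∎

## Appendix B. Proof of Theorem 5: Allocations by Rank

**Lemma 10.** *Consider $k$ arms that include the best arm $a$ of $\mu$, and suppose that $q_a$ is the smallest of their values under $q$. Let $\alpha_1\ge\dots\ge\alpha_k\ge0$. Give arm $a$ the weight $\alpha_k$, and give the other $k-1$ arms the weights $\alpha_1,\dots,\alpha_{k-1}$ in any order. Then the weighted sum of $(q_j-\mu_j)^2$ over these arms is at least $\Phi_k(\alpha)$.*

*Proof.* Put $u=(\mu_a-q_a)_+$. Every other arm $j$ of the set satisfies $q_j-\mu_j\ge q_a-\mu_j\ge(\mu_a-\mu_j)-u$. The $i$-th smallest gap among these arms is at least $\Delta_{i+1}$. By the rearrangement inequality, the resulting lower bound is smallest when larger weights go with smaller gaps. ∎

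**Proof that $V\le S$.** Suppose $R\le R_\alpha$. Given $q$, name an arm of rank one, and give weight $\alpha_k$ to the arm of rank $k$, breaking ties arbitrarily. If the best arm of $\mu$ has rank $k\ge2$, Lemma 10 gives $D_w(q,\mu)\ge\Phi_k(\alpha)/2\ge R(\mu)$. Hence $V(R)\le|\alpha|$.

**Proof that $S\le V$.** We may assume $V(R)<\infty$ and $R\not\equiv0$. By monotonicity and homogeneity, $R$ is then positive everywhere. We extract one allocation from a hierarchy of scales, as Goldberger (2026) and Khair and Komiyama (2026) do for particular targets.

For a large integer $\ell$, put $q_1=0$ and $q_k=-\ell^{2k}$ for $k\ge2$. Every certificate at $q$ names arm 1, because $R(q)>0$. Choose one of size at most $V+1/\ell$. Along a subsequence its weights converge to some $w$ with $|w|\le V$.

Fix $\mu\in\mathcal M$, $k\ge2$, $u\ge0$ and a bijection $\pi:\{1,\dots,k-1\}\to\{2,\dots,k\}$. With $s=\ell^{2k+1}$, define

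$$\lambda_k=su,\qquad\lambda_j=-s(\Delta_{\pi(j)}-u)_+\ \ (j<k),\qquad\lambda_j=q_j\ \ (j>k).$$

Arm $k$ is best under $\lambda$. An arm $j<k$ has gap at least $s\Delta_{\pi(j)}$. An arm $j>k$ has gap at least $s\ell$, which exceeds $s\Delta_K$ for large $\ell$. Regularity therefore gives $R(\lambda)\ge s^2R(\mu)$.

Apply (1) to $\lambda$, divide by $s^2$ and let $\ell\to\infty$. Since $|q_j|\le s/\ell$ for $j\le k$, we obtain

$$2R(\mu)\le w_ku^2+\sum_{j<k}w_j(\Delta_{\pi(j)}-u)_+^2. \tag{3}$$

Let $\alpha'$ be the decreasing rearrangement of $w$. We claim that $2R(\mu)\le\Phi_k(\alpha')$ for all $k\ge2$. Fix $k$ and $u$, and let $i$ minimize $w_i$ over $i\le k$, so that $w_i\le\alpha'_k$.

- If $i\ge2$, use (3) with index $i$. Choose $\pi$ to pair $\Delta_2$ with the largest of $w_1,\dots,w_{i-1}$, then $\Delta_3$ with the next largest, and so on. This gives $2R(\mu)\le\alpha_k'u^2+\sum_{j<i}\alpha_j'(\Delta_{j+1}-u)_+^2$.
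- If $i=1$, use (3) with index 2 and with $(\Delta_2-u)_+$ in place of $u$. This gives $2R(\mu)\le\alpha'_ku^2+\alpha'_1(\Delta_2-u)_+^2$.

In both cases the claim follows by adding nonnegative terms and minimizing over $u$.

Finally, replace $\alpha'_1$ and $\alpha'_2$ by their average. This does not decrease $\Phi_2=\Delta_2^2\,\alpha_1'\alpha_2'/(\alpha_1'+\alpha_2')$. It does not decrease $\Phi_k$ for $k\ge3$ either, since it moves weight from $\Delta_2$ to $\Delta_3$. The result is a profile $\alpha$ with $|\alpha|\le V$ and $R\le R_\alpha$. Together with Theorem 1, this proves Theorem 5. ∎

## Appendix C. Proof of Theorem 6

The lower bound follows from Theorems 1 and 5. For the additive bound, put weight $4\sup R/\Delta_2^2$ on each arm of a pair and name the one with the larger $q_k$. This is a certificate, so $V_2\le8\sup R/\Delta_2^2$, and Theorem 1 applies.

It remains to prove $\kappa_B(R_\alpha)\le\frac76|\alpha|$ for every profile. We may assume $\alpha_K>0$, since otherwise $R_\alpha=0$. Set $\alpha_i=\alpha_1$ for $i\le0$, and let

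$$\bar\alpha_{k,j}=\frac{\alpha_{k-1}+\dots+\alpha_{k-j}}{j}.$$

We first compare $\alpha$ with the vector $\mathbf 1$ of equal weights.

**Lemma 11.** *If $M\,(j/\alpha_k+1/\bar\alpha_{k,j})\ge j+1$ for $j=1,\dots,k-1$, then $\Phi_k(\alpha)\le M\,\Phi_k(\mathbf 1)$.*

*Proof.* The hypothesis implies $M\ge\alpha_k$. For $i=1,\dots,k-1$, put $g_i=\Delta_{k+1-i}$. This sequence is nonincreasing, and $g_i$ carries the weight $\alpha_{k-i}$ in $\Phi_k(\alpha)$.

Let $u_0$ attain the minimum in $\Phi=\Phi_k(\alpha)$. Set $\beta_i=\alpha_{k-i}(g_i-u_0)_+$ and $\sigma=\sum_i\beta_i$. Stationarity gives $\sigma=\alpha_ku_0$, and hence

$$\Phi=\frac{\sigma^2}{\alpha_k}+\sum_i\frac{\beta_i^2}{\alpha_{k-i}}=\sum_i\beta_ig_i .$$

Let $p_1\ge\dots\ge p_{k-1}\ge0$ be the slopes of the least concave majorant of $j\mapsto\beta_1+\dots+\beta_j$ on $\{0,\dots,k-1\}$. They sum to $\sigma$, and their partial sums dominate those of $\beta$. On each maximal run of indices where $p$ is constant, it equals the average of $\beta$. Summation by parts gives, for every $u\ge0$,

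$$\Phi\le\sum_ip_ig_i\le\sigma u+\sum_ip_i(g_i-u)_+ .$$

By Cauchy–Schwarz, $\Phi^2\le(\sigma^2+\sum_ip_i^2)\,\Phi_k(\mathbf 1)$. It therefore suffices to show that $\sigma^2+\sum_ip_i^2\le M\Phi$.

Put $e_j=p_j^2-p_{j+1}^2\ge0$, with $p_k=0$. Then $e_j=0$ unless $j$ ends a run, and

$$\sum_ip_i^2=\sum_jje_j,\qquad\sum_jj^2e_j=\sum_j(2j-1)p_j^2\le\sigma^2 .$$

Apply Cauchy–Schwarz within each run $G$, and then across the runs ending at or before $j$:

$$\sum_i\frac{\beta_i^2}{\alpha_{k-i}}\ \ge\ \sum_G\frac{p_G^2\,|G|^2}{\sum_{i\in G}\alpha_{k-i}}\ \ge\ \sum_j\frac{je_j}{\bar\alpha_{k,j}} .$$

The hypothesis reads $1-M/\bar\alpha_{k,j}\le j(M/\alpha_k-1)$. Consequently,

$$\sum_ip_i^2-M\sum_i\frac{\beta_i^2}{\alpha_{k-i}}\le\sum_jje_j\Bigl(1-\frac M{\bar\alpha_{k,j}}\Bigr)\le\Bigl(\frac M{\alpha_k}-1\Bigr)\sigma^2,$$

which is the required inequality. ∎

**A schedule.** Let $c_j=(1-\sqrt{j/6})^2/(j+1)$ for $j\le5$. Put $M_1=M_2=\alpha_1$ and, for $k\ge3$,

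$$M_k'=\tfrac76\alpha_k+\sum_{j=1}^5c_j(\bar\alpha_{k,j}-\alpha_k),\qquad M_k=\min\{\alpha_1,M_k'\}.$$

Since $\sum_jc_j<1$, the sequence $(M_k)$ is nonincreasing.

We check that $M_k'$ satisfies the hypothesis of Lemma 11. With $x=\alpha_k/\bar\alpha_{k,j}\in(0,1]$, the requirement is

$$M_k'\ge\alpha_k+\alpha_k\,\frac{1-x}{j+x}.$$

This is clear if $j\ge6$ or $x=1$. Otherwise put $y=(j+x)/(1-x)$. The inequality $j/y+y/6\ge2\sqrt{j/6}$ gives

$$\frac x{j+x}-\frac{x}{6(1-x)}=\frac1{j+1}\Bigl(1+\frac j6-\frac jy-\frac y6\Bigr)\le c_j .$$

Multiplying by $\bar\alpha_{k,j}(1-x)$ yields the requirement. Also $\Phi_k(\alpha)\le\alpha_1\Phi_k(\mathbf 1)$, because no weight exceeds $\alpha_1$. Hence $\Phi_k(\alpha)\le M_k\Phi_k(\mathbf 1)$ for all $k\ge2$.

By telescoping, $\sum_{k\ge3}(\alpha_{k-i}-\alpha_k)\le i\alpha_1$. Averaging over $i\le j$ gives $\sum_{k\ge3}(\bar\alpha_{k,j}-\alpha_k)\le(j+1)\alpha_1/2$. Moreover,

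$$\sum_{j=1}^5\bigl(1-\sqrt{j/6}\bigr)^2<0.351+0.179+0.086+0.034+0.008<\tfrac23 .$$

It follows that

$$\sum_kM_k\le2\alpha_1+\tfrac76(|\alpha|-2\alpha_1)+\tfrac13\alpha_1=\tfrac76|\alpha| .$$

**The strategy.** Run Successive Rejects with this schedule: when $k$ arms remain, bring each to $\lceil M_kL\rceil$ draws and discard one with the smallest empirical mean. This takes at most $\frac76|\alpha|L+K$ draws.

As in Khair and Komiyama (2026), we take a union bound over fixed sets of arms. If the best arm is discarded, then it is last in some set of $k$ arms, ranked by the means of their first $\lceil M_kL\rceil$ draws. By Lemma 10, the statistic $Z$ of Lemma 9 for that set satisfies

$$Z\ge LM_k\Phi_k(\mathbf 1)/2\ge LR_\alpha(\mu).$$

There are at most $2^K$ sets, so Lemma 9 shows that the strategy meets $R_\alpha$. ∎

## Appendix D. Proofs of Proposition 7 and Theorem 8

Let $\varepsilon$ be small, and put $x=\varepsilon^3$, $y=\varepsilon^2$ and $z=\varepsilon$. For distinct arms $a$ and $b$, define two instances:

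- $\lambda^b$ has mean $y$ on arm $b$ and mean $x$ elsewhere;
- $\mu^{a,b}$ has mean $z$ on arm $a$ and agrees with $\lambda^b$ elsewhere.

Set $R_\varepsilon(\lambda^b)=y$ and $R_\varepsilon(\mu^{a,b})=z$, and let $R_\varepsilon$ vanish on all other instances. On each listed instance, $R_\varepsilon$ equals the best mean $r$, and every other mean is at most $\varepsilon r$.

**Lemma 12.** *Fix $\eta\in(0,1)$. If $\varepsilon$ is small enough, then*

$$d(q,r)+\eta\,d(q',r')\ge(1-\eta)\,r$$

*whenever $0\le q\le q'\le1$, $r\in(0,1)$ and $0<r'\le\varepsilon r$.*

*Proof.* We use the inequality $d(q,r)\ge q\log(q/r)+r-q$. Choose $\theta\in(0,1)$ with $\theta-\theta\log\theta\le\eta$, and let $\varepsilon<\theta$. If $q\le\theta r$, then $d(q,r)\ge d(\theta r,r)\ge(1-\eta)r$. Otherwise $q'\ge\theta r$, and $d(q',r')\ge\theta r(\log(\theta/\varepsilon)-1)$. This exceeds $r/\eta$ for small $\varepsilon$. ∎

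Given $q$ and a set $J$ of arms, name an arm of $J$ with the largest $q_k$. Give it weight $\eta/(1-\eta)$, and give each other arm of $J$ weight $1/(1-\eta)$. By Lemma 12, this is a $J$-certificate for $R_\varepsilon$. Similarly, consider the static allocation proportional to 1 on the best arm and to $\eta$ on each other arm. Lemma 12 shows that $\Gamma\ge(1-\eta)R_\varepsilon/(1+K\eta)$. Therefore, as $\varepsilon\to0$,

$$V(R_\varepsilon)\le K-1+o(1),\qquad V_2(R_\varepsilon)\le1+o(1),\qquad\Gamma\ge(1-o(1))R_\varepsilon. \tag{4}$$

**Lemma 13.** *For every $\kappa<K$, one has $\kappa_B(R_\varepsilon)\ge\kappa$ when $\varepsilon$ is small enough.*

*Proof.* Choose $\gamma\in(0,1)$ with $\kappa<K\gamma$, and write $f(u)=-\log(1-u)$. For small $\varepsilon$,

$$y>\gamma f(y)+\kappa f(x),\qquad z>\gamma f(z)+\gamma f(y)+\kappa f(x). \tag{5}$$

Suppose that a family meets $R_\varepsilon$ with at most $\kappa L$ draws for all large $L$. Put $n=\lceil\gamma L\rceil$ and $\rho=(1-y)^n(1-x)^{\kappa L}$. By the first inequality in (5), $p(\lambda^b)=o(\rho)$ for every $b$.

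Let $\mathbb P_0$ be the law of the strategy when all observations equal zero. Then

$$p(\lambda^b)\ge\rho\ \mathbb P_0(\hat a\ne b,\ N_b<n).$$

So, with $\mathbb P_0$-probability tending to one, every arm other than $\hat a$ is drawn at least $n$ times.

Consider the first time at which $K-1$ arms have each been drawn at least $n$ times. Let $F_{a,b}$ be the event that this time exists, that all observations up to it are zero, that $b$ is the arm reaching $n$ draws at that time, and that $a$ is the remaining arm. For some pair $(a,b)$, we have $\mathbb P_0(F_{a,b})\ge K^{-2}$ along a sequence $\delta\to0$.

Arm $b$ has exactly $n$ draws at the time in question, so $\mathbb P_{\lambda^b}(F_{a,b})\ge\rho K^{-2}$. Since $p(\lambda^b)=o(\rho)$, far enough along the sequence

$$\mathbb P_{\lambda^b}(F_{a,b},\ \hat a=b)\ge\frac{\rho}{2K^2}.$$

On $F_{a,b}$, arm $a$ receives at most $\kappa L-(K-1)\gamma L<\gamma L$ draws in the whole experiment. The instances $\mu^{a,b}$ and $\lambda^b$ differ only on arm $a$. Each draw of that arm multiplies the likelihood ratio of $\mu^{a,b}$ to $\lambda^b$ by at least $1-z$. The answer $b$ is wrong under $\mu^{a,b}$, so

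$$p(\mu^{a,b})\ge(1-z)^{\gamma L}\,\frac{\rho}{2K^2}.$$

Since the family meets $R_\varepsilon$, this forces $z\le\gamma f(z)+\gamma f(y)+\kappa f(x)$, which contradicts (5). ∎

Proposition 7 follows from (4) and Lemma 13. Since $\kappa_B$ is nondecreasing and homogeneous in the target, they also give $\kappa_B(\Gamma)\ge K$.

The reverse inequality was observed by Degenne (2023). Draw each arm $\lceil L\rceil$ times and recommend an empirical best arm. An error requires some arm to reach the empirical mean of the best one, so the statistic of Lemma 9 satisfies $Z\ge Lc^*(\mu)\ge L\Gamma(\mu)$. Uniform sampling therefore meets $\Gamma$ with $K\lceil L\rceil$ draws, which completes the proof of Theorem 8. ∎
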